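# Relational Properties of MDPs via a Single Flow Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relational properties compare weighted sums of reachability and Büchi probabilities in a Markov decision process (MDP). Gerlach, Winkler, Ábrahám, Bonakdarpour and Junges gave algorithms and a complexity classification for three fragments of such properties, using a different construction for each. We reprove their results over general schedulers from one lemma, which uses flow equations to describe the possible distributions of the set of targets visited infinitely often. Its key step is to cut a scheduler off at a finite time and use the fact that a linear program attains its infimum. The same proof covers arbitrary conjunctions that mix reachability and Büchi objectives.

## 1 Introduction

In an MDP, a *scheduler* chooses actions and chance chooses successor states. A *relational property* asks for schedulers under which several probabilities stand in a prescribed relation, for example:

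> *Is there a scheduler under which $T_1$ and $T_2$ are equally likely to be visited infinitely often?*

Gerlach et al. [1], extending [2], study three fragments:

1. **RelReach:** one comparison of a weighted sum of reachability probabilities with a constant.
2. **RelBuechi:** the same for Büchi probabilities.
3. **MORelReach:** conjunctions of RelReach comparisons.

### Results

The main result of [1], spread over its Sections 5–7 and tabulated in its conclusion, consists of running-time bounds for these fragments and the classification in Table 1. We prove all of it as Theorem 4.1. The separate results of [1] on memoryless deterministic schedulers are not our subject.

**Table 1.** Complexity over general schedulers. Here $d$ counts the comparisons $\not\approx_\epsilon$ with $\epsilon>0$.

| Restriction | RelReach | RelBuechi | MORelReach |
|---|---|---|---|
| none | PSPACE-hard, in EXPTIME | strongly NP-complete | PSPACE-hard, in EXPTIME |
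| constantly many target sets | PTIME | PTIME | strongly NP-complete; PTIME if $d=0$ |
| absorbing targets | PTIME | PTIME | strongly NP-complete; PTIME if $d=0$ |
| one scheduler per probability operator | PTIME | PTIME | PTIME |

### Contributions and Structure

The upper bounds in [1] rest on three arguments:

- RelReach is reduced to optimal expected rewards.
- RelBuechi is reduced to RelReach by collapsing end components and transferring schedulers in both directions. This uses residual schedulers, schedulers with explicit memory, a further extension of the MDP, and a construction from [8].
- MORelReach is reduced to a multi-objective reward query. This requires preprocessing the MDP, showing that memoryless schedulers suffice, and verifying a linear encoding.

We replace all three by Lemma 5.2. Its proof needs no quotient, no rewards, no optimal schedulers and no earlier multi-objective theorem. It also covers the mixed and the conjunctive Büchi properties that [1] leaves untreated.

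Section 2 illustrates the idea, Sections 3 and 4 fix the setting, and Section 5 contains the whole proof. Section 6, which that proof does not use, recovers the intermediate reductions of [1]. Section 7 discusses earlier work.

## 2 Motivating Example

Let state $s_1$ have a self-loop $\alpha$ and an action $\beta$ leading to an absorbing state $s_2$. Consider the scheduler that plays $\beta$ at time $t\ge0$ with probability $2^{-t-2}$. It stays in $s_1$ forever with some probability $p\in(0,1)$.

This scheduler shows the usual obstacle to linear encodings. It plays $\alpha$ infinitely often in expectation, so its expected action counts are not a finite solution of any flow equations. Nor is there a time at which it commits to staying in $s_1$.

A finite flow with the same effect does exist: stop mass $p$ in $s_1$, send mass $1-p$ along $\beta$, and stop that mass in $s_2$. We obtain such flows in general without constructing them. Cutting the scheduler off at time $t$ gives a finite flow that stops a little mass in the wrong place. The misplaced mass tends to zero. The flows themselves diverge, but minimizing the misplaced mass is a linear program, so the value zero is attained.

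## 3 Preliminaries: MDPs, End Components, Linear Programs

An *MDP* $\mathcal M=(S,\mathit{Act},\mathbf P)$ has finitely many states and actions. Each state $s$ has at least one enabled action, and each enabled pair $(s,\alpha)$ has a rational successor distribution $\mathbf P(s,\alpha,\cdot)$. Sums over actions range over enabled ones. A state is *absorbing* if it is its own only successor, and a set is absorbing if all its states are. We write $[s=s']$ for the indicator of $s=s'$.

A *scheduler* $\sigma$ maps each finite path to a distribution on the actions enabled at its last state. It induces a measure $\Pr^\sigma_s$ on the infinite paths from $s$. The events $\Diamond T$ and $\Box\Diamond T$ say that $T\subseteq S$ is visited at least once and infinitely often, respectively.

As usual, a controller with private random memory can be replaced by a scheduler. Let $\sigma(\pi)(\alpha)$ be the conditional probability that the controller plays $\alpha$ given the history $\pi$, with an arbitrary choice on histories of probability zero. By induction on length, all finite paths keep their probabilities.

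An *end component* (EC) is a nonempty set $E$ of enabled pairs with two properties. Its set of states $S(E)$ contains all successors of its pairs, and any state of $S(E)$ can reach any other using pairs of $E$. An inclusion-maximal EC is a *MEC*. We use three textbook facts [3, Sec. 10.6.3].

- **(E1)** Under every scheduler, the pairs taken infinitely often almost surely form an EC.
- **(E2)** Starting in $S(E)$ and choosing uniformly among the actions of $E$, one stays in $S(E)$ and almost surely visits each of its states infinitely often.
- **(E3)** Given $U\subseteq S$, the maximal ones among the ECs with $S(E)\subseteq U$ can be computed in polynomial time.

We also use three facts about linear programs [4].

- **(L1)** A linear function that is bounded below on a nonempty real polyhedron attains its infimum there.
- **(L2)** If $h$ linear equations have a nonnegative solution, they have one with at most $h$ nonzero entries.
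- **(L3)** Rational linear programs can be solved in polynomial time.

## 4 Problem Statement: Checking Relational Properties

Write $a\approx_\epsilon b$ for $|a-b|\le\epsilon$, and $a\not\approx_\epsilon b$ for its negation.

> **Problem.** Given an MDP $\mathcal M$, decide whether
> $$\exists\sigma_1,\dots,\sigma_n.\ \bigwedge_{j=1}^{l}\ \sum_{i=1}^{m} q_{ij}\,\Pr\nolimits^{\sigma_{ij}}_{s_{ij}}(\psi_{ij})\ \bowtie_j\ q_j .$$
> Here $q_{ij},q_j\in\mathbb Q$ and $s_{ij}\in S$, and the $\sigma_{ij}$ range over $\sigma_1,\dots,\sigma_n$, all of which occur. Each *objective* $\psi_{ij}$ is $\Diamond T_{ij}$ or $\Box\Diamond T_{ij}$. Each $\bowtie_j$ is $\ge$, $>$, $\approx_\epsilon$ or $\not\approx_\epsilon$, for some rational $\epsilon\ge0$.

Safety and coBüchi objectives are obtained by complementation, and $\le,<$ by changing signs. MORelReach is the case in which all objectives are reachability objectives. RelReach additionally has $l=1$. RelBuechi has $l=1$ and only Büchi objectives.

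A *combination* is a pair $(s_{ij},\sigma_{ij})$ occurring in the property. We use four parameters:

- $N$ is the size of the input.
- $k$ is the largest number of distinct objectives belonging to one combination.
- $r\le k$ is defined likewise, counting only reachability objectives with non-absorbing targets.
- $d$ is the number of comparisons $\not\approx_\epsilon$ with $\epsilon>0$.

**Theorem 4.1 (Main theorem).**

1. *The problem is decidable in time $2^d\,\mathrm{poly}(2^kN)$.*
2. *It is decidable in time $2^d\,\mathrm{poly}(N)$ if all targets are absorbing, and in time $\mathrm{poly}(N)$ if $n=lm$.*
3. *It is in NP whenever $r$ is bounded by a constant.*
4. *RelReach is PSPACE-hard and RelBuechi is strongly NP-hard. MORelReach is strongly NP-hard even with a single, absorbing target set.*

Since $k\le lm$, and $d\le1$ when $l=1$, part 1 gives the three running-time bounds of [1] and membership in EXPTIME. With $k=1$, it also gives their polynomial bound for RelBuechi with one target per combination.

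The rest of Table 1 follows as well. Constantly many targets bound both $k$ and $r$, while Büchi objectives and absorbing targets give $r=0$. In addition, parts 3 and 4 show that the problem for conjunctions of Büchi comparisons is strongly NP-complete.

## 5 Relational Properties via Flows

**Outline of this section.** Section 5.1 translates a property into linear constraints and proves part 1 of Theorem 4.1. Section 5.2 proves parts 2–4.

### 5.1 Verifying Relational Properties

The first two steps are routine and follow [1, 2].

**Step 1: Separate the combinations.** A scheduler sees the first state of its history, so its behaviors from different initial states can be chosen independently. We may therefore give each combination $c$ its own scheduler.

**Step 2: Make all objectives Büchi objectives.** Fix $c$. If $T$ is absorbing, then $\Diamond T$ and $\Box\Diamond T$ are the same event. For every other reachability objective $\Diamond T$ of $c$, add a bit to the state that records whether $T$ has been visited. Then $\Diamond T$ says that this bit is set infinitely often.

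Call the resulting MDP $\mathcal M_c$. It has at most $2^r|S|$ states. The bits are determined by the history, so paths and schedulers from the initial state of $c$ correspond to those of $\mathcal M_c$, with the same probabilities.

**Step 3: Replace schedulers by flows.** Consider any MDP with an initial state $s_0$ and targets $T_1,\dots,T_k$. The *outcome* of a path is
$$\mathrm{out}=\{i : T_i\text{ is visited infinitely often}\}.$$
The outcome of an EC $E$ is $\{i: S(E)\cap T_i\ne\emptyset\}$.

**Definition 5.1 (Stops and flows).** A pair $(s,I)$, with $s\in S$ and $I\subseteq\{1,\dots,k\}$, is a *stop* if $s$ lies in an EC with outcome $I$.

A *flow* consists of nonnegative reals $y(s,\alpha)$ and $z(s,I)$, for all enabled pairs $(s,\alpha)$ and all pairs $(s,I)$, such that for every $s\in S$,
$$\sum_\alpha y(s,\alpha)+\sum_I z(s,I)\;=\;[s=s_0]+\sum_{s',\alpha}y(s',\alpha)\,\mathbf P(s',\alpha,s).\tag{1}$$
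Its *value* is the function $I\mapsto\sum_s z(s,I)$. It is *proper* if $z$ vanishes outside the stops.

**Lemma 5.2 (Flow lemma).** *A function $p$ is the distribution of $\mathrm{out}$ under some scheduler from $s_0$ if and only if it is the value of a proper flow.*

*Proof.* "$\Rightarrow$": Fix a scheduler under which $\mathrm{out}$ has distribution $p$. Let $X_t$ and $A_t$ be the state and action at time $t$, and put
$$y_t(s,\alpha)=\sum_{\tau<t}\Pr(X_\tau=s,\ A_\tau=\alpha),\qquad z_t(s,I)=\Pr(X_t=s,\ \mathrm{out}=I).$$
Both sides of (1) equal $\sum_{\tau\le t}\Pr(X_\tau=s)$. So $(y_t,z_t)$ is a flow, and its value is exactly $p$.

Let the *defect* of a flow be the sum of $z(s,I)$ over the pairs that are not stops. The defect of $(y_t,z_t)$ is the probability that $(X_t,\mathrm{out})$ is not a stop. By (E1), almost every path eventually stays in an EC whose outcome equals its own. On such a path, $(X_t,\mathrm{out})$ is a stop for all large $t$. By bounded convergence, the defects tend to $0$.

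The flows of value $p$ form a polyhedron, on which the defect is a nonnegative linear function with infimum $0$. By (L1), one of them has defect $0$ and is therefore proper.

"$\Leftarrow$": Take a proper flow of value $p$, and let $x(s)$ be the common value of the two sides of (1). Consider the following controller.

- In phase one, at state $s$, it plays $\alpha$ with probability $y(s,\alpha)/x(s)$, and it ends the phase at $(s,I)$ with probability $z(s,I)/x(s)$.
- After ending phase one at $(s,I)$, it plays uniformly in a fixed EC that contains $s$ and has outcome $I$. By (E2), the outcome of the path is then almost surely $I$.

By (1), phase one visits only states with $x(s)>0$, so the controller is well defined. Let $v_t(s)$ be the expected number of phase-one visits to $s$ at times less than $t$. Then $v_0=0$ and
$$v_{t+1}(s)=[s=s_0]+\sum_{s',\alpha:\ x(s')>0}\frac{v_t(s')}{x(s')}\,y(s',\alpha)\,\mathbf P(s',\alpha,s).$$
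Induction and (1) give $v_t\le x$, so $v=\lim_t v_t\le x$. Hence phase one has finite expected length and ends almost surely.

The probability that it ends at $(s,I)$ is $v(s)z(s,I)/x(s)$, or $0$ if $x(s)=0$, and so is at most $z(s,I)$. These probabilities sum to $1$. So do the numbers $z(s,I)$, as one sees by summing (1) over $s$. Thus phase one ends at $(s,I)$ with probability exactly $z(s,I)$, and $\mathrm{out}$ has distribution $p$. ∎

Stops can be recognized in polynomial time. Given $(s,I)$, let $U=S\setminus\bigcup_{i\notin I}T_i$. An EC with outcome $I$ lies within $U$, and enlarging it within $U$ preserves its outcome. So $(s,I)$ is a stop if and only if $s$ lies in a maximal EC within $U$ that meets every $T_i$ with $i\in I$. This is checked by (E3).

Now form a system $L$ of constraints. For each combination $c$, include the equations (1) for $\mathcal M_c$, with nonnegative variables $y_c,z_c$ and with $z_c$ indexed by stops only. Then include the $l$ comparisons of the property, replacing the probability of the $i$-th objective of $c$ by
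$$w_{c,i}=\sum_{(s,I):\ i\in I}z_c(s,I).$$
By Steps 1 and 2 and Lemma 5.2, **the property holds if and only if $L$ has a solution.**

**Step 4: Solve the constraints.** Each comparison $e\not\approx_\epsilon q$ with $\epsilon>0$ means $e>q+\epsilon$ or $e<q-\epsilon$. Choose one of these two *sides* for each such comparison. Write every strict inequality as a weak inequality together with a disequation. The comparison $\approx_\epsilon$ is a pair of weak inequalities, and $\not\approx_0$ is a disequation. What remains is handled by the following known fact [16].

**Lemma 5.3.** *Given a rational polyhedron $Q$ and rational affine functions $g_1,\dots,g_h$, one can decide in polynomial time whether some point of $Q$ satisfies $g_j\ne0$ for all $j$.*

*Proof.* We claim that such a point exists if and only if $Q\neq\emptyset$ and no $g_j$ vanishes on all of $Q$. By (L3), this can be tested by minimizing and maximizing each $g_j$.

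Necessity is clear. For sufficiency, suppose inductively that $g_1,\dots,g_{j-1}$ are nonzero at $a\in Q$, and pick $b\in Q$ with $g_j(b)\neq0$. Each of $g_1,\dots,g_j$ vanishes at $(1-\lambda)a+\lambda b$ for at most one $\lambda\in[0,1]$. Choose any other $\lambda$. ∎

**Overall algorithm.** Build $L$ and apply Lemma 5.3 to each of the $2^d$ choices of sides. Accept if one of them succeeds.

*Proof of Theorem 4.1(1).* Correctness was shown above. There are at most $N$ combinations, each with at most $2^r|S|$ states and $2^k$ outcomes. So $L$ is built, and each choice of sides is tested, in time $\mathrm{poly}(2^kN)$. ∎

### 5.2 Complexity of Relational Properties

#### Upper bounds

*Proof of Theorem 4.1(2).* If all targets are absorbing, then $\mathcal M_c=\mathcal M$. An EC containing an absorbing state contains no other state. Hence the only possible stop at $s$ is $(s,\{i:s\in T_i\})$, and $L$ can be built in polynomial time.

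If $n=lm$, no two probability operators share a scheduler. The comparisons can then be decided separately, each with $k=1$ and $d\le1$. ∎

*Proof of Theorem 4.1(3).* Suppose $L$ has a solution, and let $S_c$ be the state set of $\mathcal M_c$. For each $c$, take the $|S_c|$ equations (1) together with the at most $k$ equations that fix the $w_{c,i}$ to their values in this solution. By (L2), they have a nonnegative solution with at most $|S_c|+k$ nonzero variables. The comparisons depend only on the $w_{c,i}$, so they still hold.

It therefore suffices to guess at most $|S_c|+k$ pairs $(s,I)$ for each $c$, together with the $d$ sides. We check that the guessed pairs are stops, omit all other $z_c$-variables, and apply Lemma 5.3. Every solution found in this way solves $L$. For bounded $r$, all of this takes polynomial time. ∎

**Remark 5.4.** The NP certificate for RelBuechi in [1] consists of memoryless deterministic schedulers, which do not always suffice. Suppose $s$ chooses between the round trips $s\to s_1\to s$ and $s\to s_2\to s$. Then $\Pr^\sigma_s(\Box\Diamond\{s_1\})+\Pr^\sigma_s(\Box\Diamond\{s_2\})\ge2$ is satisfiable, but not by such a scheduler. Guessing stops avoids this issue.

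#### Lower bounds

The first bound is due to Randour, Raskin and Sankur [15]. The other two reductions are essentially those of [1].

*Proof of Theorem 4.1(4).* Take a CNF formula with variables $x_1,\dots,x_\nu$ and clauses $C_1,\dots,C_\mu$. Build a graph whose states are $u_1,\dots,u_{\nu+1}$ and the $2\nu$ literals. From $u_i$ one moves to $x_i$ or $\neg x_i$, and from either of these to $u_{i+1}$. Regard each clause as a set of states.

*RelReach.* We reduce from QBF, with the variables quantified in the order $x_1,\dots,x_\nu$. The scheduler chooses at $u_i$ if $x_i$ is existential, and a fair coin chooses otherwise. Make $u_{\nu+1}$ absorbing. The property
$$\exists\sigma.\ \sum_j\Pr\nolimits^\sigma_{u_1}(\Diamond C_j)\ge\mu$$
asks for a scheduler under which every assignment of positive probability satisfies all clauses. A winning strategy of the existential player is such a scheduler. Conversely, such a scheduler yields a winning strategy by selecting one action of positive probability at each history.

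*RelBuechi.* We reduce from SAT. Let the scheduler make all choices, and identify $u_{\nu+1}$ with $u_1$. Consider
$$\exists\sigma.\ \sum_j\Pr\nolimits^\sigma_{u_1}(\Box\Diamond C_j)-\sum_{\text{literals }\ell}\Pr\nolimits^\sigma_{u_1}(\Box\Diamond\{\ell\})\ \ge\ \mu-\nu .$$
The left side is the expectation of the number of clauses visited infinitely often minus the number of literals visited infinitely often. On every path this difference is at most $\mu-\nu$. Equality holds exactly when the recurring literals contain one literal per variable and meet every clause.

If the property holds, some path attains equality, so the formula is satisfiable. Conversely, repeating a satisfying assignment forever witnesses the property.

*MORelReach.* We reduce from 3SAT. Let a state $s$ choose between two absorbing states, one of which forms the target $T$. The numbers $p_i=\Pr^{\sigma_i}_s(\Diamond T)$, for $1\le i\le\nu$, range independently over $[0,1]$. Give the literal $x_i$ the value $p_i$ and the literal $\neg x_i$ the value $1-p_i$. Require that $p_i\not\approx_{1/4}1/2$ for all $i$, and that the literal values in each clause sum to at least $1$.

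A satisfying assignment gives a solution with all $p_i\in\{0,1\}$. Conversely, in any solution each literal has value below $1/4$ or above $3/4$, so each clause contains a literal of the second kind. Setting $x_i$ true exactly when $p_i>3/4$ satisfies the formula.

In the last two reductions all numerators and denominators are polynomially bounded, so NP-hardness is strong. ∎

**Summary of Section 5.** After separating combinations and recording visited targets, schedulers can be exchanged for proper flows. Every upper bound then follows by counting the variables of one system of linear constraints.

## 6 Recovering the Earlier Reductions

The linear encoding of MORelReach in [1] is essentially the system $L$. Their other two reductions also follow from Lemma 5.2.

**Corollary 6.1 (Interval test).** *Let $l=1$, and let $v_c^{\min}$ and $v_c^{\max}$ be the extreme values of the part of the weighted sum that belongs to combination $c$. Then the whole sum takes exactly the values in $[\sum_c v_c^{\min},\sum_c v_c^{\max}]$.*

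*Proof.* The parts can be chosen independently. Each ranges over a bounded linear image of a nonempty polyhedron, which is a closed interval by (L1) and convexity. ∎

For the Büchi reduction, fix $s_0$ and $T_1,\dots,T_k$. Partition $S$ into *classes*: the state sets of the MECs, and singletons for the remaining states. Call a pair *internal* if it belongs to a MEC.

The states of the quotient $\widehat{\mathcal M}$ are the classes and absorbing sinks $\bot_I$. A class $K$ inherits the non-internal pairs of its states, with transition probabilities summed over classes. It also has an action leading to $\bot_I$ whenever $(s,I)$ is a stop for some $s\in K$.

**Corollary 6.2 (MEC quotient).** *The achievable distributions of $\mathrm{out}$ in $\mathcal M$ from $s_0$ are exactly the achievable vectors $(\Pr(\Diamond\{\bot_I\}))_I$ in $\widehat{\mathcal M}$ from the class of $s_0$.*

*Proof.* The only ECs of $\widehat{\mathcal M}$ are the sinks. Any other, joined with the MECs of its classes, would be an EC of $\mathcal M$ containing a non-internal pair. Apply Lemma 5.2 to both MDPs, using the targets $\{\bot_I\}$ in $\widehat{\mathcal M}$.

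Identify the flow from $K$ to $\bot_I$ with $\sum_{s\in K}z(s,I)$. The flow equation at $K$ is then the sum of (1) over $s\in K$, in which the internal variables cancel. So a proper flow of $\mathcal M$ gives one of $\widehat{\mathcal M}$ with the corresponding value.

Conversely, given a proper flow of $\widehat{\mathcal M}$, assign the flow from $K$ to $\bot_I$ to one stop $(s,I)$ with $s\in K$. The errors in (1) then sum to zero on each class. They can be removed by moving mass within MECs. To move one unit from $s$ to $s'$, add to $y$ the expected action counts of the uniform walk in their MEC from $s$ until it first reaches $s'$. These counts are finite because the walk is a finite irreducible Markov chain. ∎

The quotient must be formed separately for each combination. If all combinations share one quotient, as in a literal reading of [1], a scheduler can use a sink that records another combination's targets. For an absorbing state $s$ in two different targets, this would make $\Pr^{\sigma_1}_s(\Box\Diamond T_1)+\Pr^{\sigma_2}_s(\Box\Diamond T_2)=0$ satisfiable.

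## 7 Related Work

**Multi-objective model checking.** Courcoubetis and Yannakakis [5] optimize positively weighted sums of $\omega$-regular probabilities. Etessami et al. [6] characterize achievable thresholds by a flow program for absorbing targets, and reduce $\omega$-regular objectives to that case. They identify infinite expected visit counts as an obstacle, and proceed by preprocessing the MDP and proving that memoryless schedulers suffice. Forejt et al. [7] add rewards, and Baier et al. [8, 9] work through the MEC quotient. The first half of Lemma 5.2 bypasses these steps by treating an arbitrary scheduler directly.

**Flows with stopping.** Neither the equations (1) nor the two-phase controller is new. Such programs go back to constrained MDPs [10] and stopped MDPs [11], and two-phase controllers appear in [12]. The closest formulations are those for multiple mean payoffs by Brázdil et al. [13], who use switching variables, and by Chatterjee, Křetínská and Křetínský [14], who index variables by subsets of the objectives. The second half of our proof is the standard occupation-measure argument.

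Our contribution is the first half, which labels the mass at a finite time by its eventual outcome and then applies (L1), together with the derivation of the whole classification from the resulting lemma. Limit arguments are common in the theory of state-action frequencies, but we do not know an earlier use of this one for these problems.

## 8 Conclusion and Future Work

One flow lemma gives the running-time bounds and the complexity classification of [1] over general schedulers, and extends the upper bounds to all relational properties. The lemma uses only that the outcome of a path is determined by its limiting end component. It therefore applies to Rabin objectives too, although recognizing stops then needs a separate analysis. We have not addressed the gap between PSPACE and EXPTIME in Table 1.
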